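\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\IntR}{Int^{R}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title{Prüfer Domains of Integer-Valued Rational Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
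We classify the domains $D$ for which the ring $\IntR(D)$ of integer-valued rational functions is a Prüfer domain. This happens exactly when $\Int(D)$ is Prüfer, or $D$ is a Prüfer domain that is an intersection of at most one monic and finitely many singular overrings. In the second case $\IntR(D)$ has torsion Picard group, and we decide when it is Bézout if $D$ has nonzero Jacobson radical. For a valuation domain $V$ with field of fractions $K$, we also determine the subsets $E\subseteq K$ for which $\IntR(E,V)$ is a Prüfer domain with field of fractions $K(x)$.
\end{abstract}

\section{Introduction}

Rings of integer-valued functions are a standard source of non-Noetherian Prüfer domains. For polynomials, it is known exactly when the construction gives a Prüfer domain. For rational functions, whose study goes back to Kochen's work on $p$-adic fields \cite{Kochen}, only partial answers have been available. The purpose of this paper is to give the full answer.

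\begin{definition}
Throughout, $D$ is a domain that is not a field, $K$ is its field of fractions, and $E$ is a nonempty subset of $K$. The \textbf{ring of integer-valued rational functions on $E$} is
\[
\IntR(E,D)=\{\varphi\in K(x)\mid \varphi(a)\text{ is defined and lies in }D\text{ for all }a\in E\}.
\]
We write $\IntR(D)=\IntR(D,D)$ and $\Int(D)=\IntR(D)\cap K[x]$.
\end{definition}

Loper \cite{Loper98} showed that $\Int(D)$ is Prüfer if and only if $D$ is almost Dedekind with finite residue fields and satisfies a double boundedness condition on residue fields and ramification; see also \cite{CCF}. In that case the overring $\IntR(D)$ is Prüfer too. Two further sufficient conditions are known.

\begin{definition}[\cite{CL}]
A Prüfer domain $D$ is \textbf{monic} if some nonconstant monic $f\in D[x]$ satisfies $f(D)\subseteq D^\times$. It is \textbf{singular} if there are $t\in D$, an integer $n$, and a set $\Lambda$ of maximal ideals with $D=\bigcap_{\m\in\Lambda}D_\m$, such that for each $\m\in\Lambda$ the ideal $\m D_\m$ has a generator $t_\m$ and $0<v_\m(t)<nv_\m(t_\m)$. Here $v_\m$ is the valuation of $D_\m$.
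\end{definition}

The ring $\IntR(D)$ is Prüfer when $D$ is monic \cite{Loper94} and Bézout when $D$ is singular \cite{CL}. The closest earlier work is that of Liu \cite{Liu}, who proved that a valuation domain $V$ has $\IntR(V)$ Prüfer only if $V$ is monic or singular, and who determined when $\IntR(V)$ is Bézout. Beyond valuation domains, Liu found some obstructions, and showed that $\IntR(D)$ is Prüfer for intersections of a monic and a singular domain that admit certain auxiliary polynomials.

Our proofs of the Prüfer property use the following two standard facts.

\begin{lemma}[{\cite[Theorem 67]{Kaplansky}}]\label{Lem:uu}
Let $A$ be a local domain that is integrally closed in a field $F$. If $z\in F^\times$ is a root of a polynomial over $A$ with a unit coefficient, then $z\in A$ or $z^{-1}\in A$.
\end{lemma}

The reference takes $z$ in the field of fractions of $A$. This is automatic here, since $az$ is integral over $A$ for some nonzero $a\in A$.

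\begin{remark}\label{Rem:Va}
Let $V$ be a valuation ring of $K$ and $a\in K$. Then $V_a=\IntR(\{a\},V)$ is a valuation ring of $K(x)$ with the same residue field as $V$. If $D$ is the intersection of a set $\V$ of valuation overrings, then $\IntR(E,D)$ is the intersection of the $V_a$ with $V\in\V$ and $a\in E$.
\end{remark}

In Section 2, we extend Liu's Prüfer criterion from $\IntR(V)$ to $\IntR(E,V)$ for every subset $E$ (Theorem \ref{Thm:Subsets}).

In Section 3, we prove the main result (Theorem \ref{Thm:Main} and Corollary \ref{Cor:Main}): \emph{$\IntR(D)$ is Prüfer if and only if $\Int(D)$ is Prüfer, or $D$ is a Prüfer domain that is an intersection of at most one monic and finitely many singular overrings.} Examples show that two monic overrings cannot be allowed and that the number of singular ones cannot be bounded. We also characterize the Bézout property of $\IntR(K,D)$ for every $D$, and of $\IntR(D)$ when the Jacobson radical of $D$ is nonzero. When that radical is zero, our Bézout criterion for $\IntR(D)$ is sufficient but not necessary, and we do not give a characterization.

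\section{Integer-valued rational functions on subsets of valued fields}

In this section, $V\neq K$ is a valuation ring of $K$ with valuation $v$, maximal ideal $\m$ and residue field $k$. The subsets $E$ for which $\IntR(E,V)$ is Prüfer are discussed at the end of \cite[Section 2]{Liu}, but not classified. For polynomials and $V$ of rank one, the corresponding problem was solved by Peruginelli \cite{Peruginelli}. For rational functions, the obstruction is a ball that $E$ approaches from every direction.

\begin{definition}
Let $c\in K$, $b\in K^\times$ and $E'=b^{-1}(E-c)$. We say that $E$ \textbf{surrounds} the ball $c+bV$ if for every nonzero $t\in\m$,
\begin{itemize}
\item for each $u\in V$ there is $a\in E'$ with $0<v(a-u)<v(t)$, and
\item there is $a\in E'$ with $-v(t)<v(a)<0$.
\end{itemize}
\end{definition}

We first show that only balls can cause trouble. The use of a polynomial of least degree is borrowed from Kaplansky's treatment of pseudo-convergent sequences \cite{Kaplansky42}.

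\begin{lemma}\label{Lem:Dichotomy}
Suppose that $k$ is algebraically closed. Let $W$ be a valuation ring of $K(x)$ with $W\cap K=V$, with maximal ideal $\m_W$, and with residue field larger than $k$. If $\IntR(K,V)\subseteq V+\m_W$, then some $(x-c)/b$ with $c\in K$, $b\in K^\times$ lies in $W$ and has residue transcendental over $k$.
\end{lemma}

\begin{proof}
Let $w$ be the valuation of $W$. Call a nonzero $g\in K[x]$ \emph{almost constant} if $w(g-c)>w(g)$ for some $c\in K$. Such polynomials are closed under products. They are not all the nonzero polynomials, because the residue field of $W$ is not $k$. Let $g$ have least degree among those that are not almost constant. Then $\deg g\geq1$.

Suppose that $v(g(a))\neq w(g)$ for all $a\in K$. The residue field extension is transcendental, so by Abhyankar's inequality there are $N\geq1$ and $b\in K$ with $v(b)=Nw(g)$. Put $r=g^N/b\in W^\times$. If the residue of $r$ lies in $k$, rescale $b$ so that it is $1$. In either case $1/(r-1)\notin V+\m_W$. But $v(r(a))\neq0$ for all $a\in K$, so $1/(r-1)\in\IntR(K,V)$, a contradiction.

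Hence $v(g(a))=w(g)$ for some $a\in K$. Then $w(g-g(a))\geq w(g)$, so $g-g(a)$ is not almost constant, since otherwise $g$ would be. Write $g-g(a)=(x-a)g_1$. By minimality $g_1$ is almost constant, so $x-a$ is not, and therefore $\deg g=1$. Now $g/g(a)$ is a unit of $W$ of the form $(x-c)/b$, and its residue is not in $k$.
\end{proof}

\begin{theorem}\label{Thm:Subsets}
The ring $\IntR(E,V)$ is a Prüfer domain with field of fractions $K(x)$ if and only if $k$ is not algebraically closed or $E$ surrounds no ball.
\end{theorem}

\begin{proof}
Put $R=\IntR(E,V)$. The case where $k$ is not algebraically closed is known \cite{Roquette,Loper94}, and is also covered by Corollary \ref{Cor:Sufficient} below. So assume that $k$ is algebraically closed.

Suppose that $E$ surrounds no ball, and let $\M$ be a maximal ideal of $R$. Since $1+\m R\subseteq R^\times$, we have $\m\subseteq\M$. The ring $A=R_\M$ is integrally closed in $K(x)$ by Remark \ref{Rem:Va}. Assume that $z,z^{-1}\notin A$ for some $z\in K(x)^\times$. By Lemma \ref{Lem:uu}, $A[z]/\M A[z]$ is a polynomial ring over $R/\M$ in the image of $z$. Choose a valuation ring $W$ of $K(x)$ dominating $A[z]_{\M A[z]}$. Then $W\cap K=V$, and the residue of $z$ is transcendental over $R/\M$. The residue field of $W$ has transcendence degree at most $1$ over $k$, so $R/\M=k$. Thus $R\subseteq V+\m_W$.

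Lemma \ref{Lem:Dichotomy} gives $y_0=(x-c)/b$ with transcendental residue. Since $E$ does not surround $c+bV$, there are a nonzero $t\in\m$ and a function $y$, equal to $y_0$ or to $1/(y_0-u)$ with $u\in V$, such that no $a\in E$ has $-v(t)<v(y(a))<0$. Put $\varphi=y/(1+ty^2)$ and let $a\in E$. If $y(a)\in V$, or if $a$ is a pole of $y$, then $\varphi(a)\in V$. Otherwise $v(ty(a)^2)\leq v(y(a))<0$, and again $\varphi(a)\in V$. So $\varphi\in R$. But $\varphi$ has the same residue as $y$, which is not in $k$. This contradiction shows that every $R_\M$ is a valuation ring of $K(x)$.

For the converse we adapt Liu's argument for $E=V$. Suppose that $E$ surrounds a ball, which after a change of variable is $V$. Then $\m$ is not principal. Assume that $(1,x)$ is an invertible fractional ideal of $R$, and write $\theta+x\varphi=1$ with $\theta,\varphi\in(1,x)^{-1}$. For $a\in E$, the value $v(\theta(a))$ is nonnegative, is zero if $a\in\m$, and is positive if $v(a)<0$.

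Write $\theta=\lambda G/H$, where $\lambda\in K^\times$ and $G,H\in V[x]$ have nonzero reductions $\bar G,\bar H$. Let $P\in k\cup\{\infty\}$. Put $\varepsilon=v(a-u)$ if $P$ is the residue of $u\in V$, and $\varepsilon=-v(a)$ if $P=\infty$. Expanding $G$ and $H$ in powers of $x-u$, or of $x$, we get
\[
v(\theta(a))=v(\lambda)+\varepsilon\ord_P(\bar G/\bar H)
\]
whenever $\varepsilon$ is positive and small enough. For each $P$, arbitrarily small positive $\varepsilon$ occur with $a\in E$. Taking $P=0$ and two different values of $\varepsilon$ gives $v(\lambda)=0$. Then $\bar G/\bar H$ has no pole on the projective line over $k$ and has a zero at $\infty$, which is impossible.
\end{proof}

\begin{remark}
If $\m$ is principal, no ball is surrounded. Otherwise $V$ surrounds $tV$ for every nonzero $t\in\m$. So the case $E=V$ is Liu's theorem.
\end{remark}

\section{Integer-valued rational functions over arbitrary domains}

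We need a condition that lets each valuation ring be of either the monic or the singular kind.

\begin{definition}
Let $R$ be a subring of a field $F$. A \textbf{triple over $R$} is $(f,T,n)$, where $f\in R[x]$ is monic and nonconstant, $T\subseteq R\setminus\{0\}$ is finite, and $n\geq1$ is an integer. Let $V\supseteq R$ be a valuation ring of $F$ with valuation $v$ and maximal ideal $\m_V$. For $t\neq0$, we call $V$ \textbf{$(t,n)$-bounded} if $t\in\m_V$ and $v(t)\leq nv(a)$ for all $a\in\m_V$. The triple \textbf{controls} $V$ if
\begin{itemize}
\item $f$ has no root in $V/\m_V$, or
\item $V$ is $(t,n)$-bounded for some $t\in T$.
\end{itemize}
A Prüfer domain $D$ is \textbf{quasi-monic} if a single triple $(f,T,n)$ over $D$ controls $D_\m$ for every maximal ideal $\m$. We then let $e(D)$ be the greatest common divisor of the degrees of $f$ in all such triples.
\end{definition}

A $(t,n)$-bounded ring has principal maximal ideal, since otherwise some positive value $\gamma$ would satisfy $n\gamma<v(t)$.

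\subsection{Intersections of controlled valuation rings}

For $T=\emptyset$, the next theorem is Roquette's principal ideal theorem \cite[Theorem 1]{Roquette}. For $f=x$ and $|T|=1$, it corresponds to the singular case in \cite{CL}. Other Prüfer criteria for intersections of valuation rings are in \cite{Olberding}, and a uniformity condition that covers each of these two cases appears in \cite{ADF}. We mix the cases by composing variants of Kochen's operator in a suitable order.

\begin{theorem}\label{Thm:Holomorphy}
Let $R$ be the intersection of a set $\V$ of valuation rings of a field $F$. Suppose that a triple $(f,T,n)$ over $R$ controls every $V\in\V$. Then $R$ is a Prüfer domain with field of fractions $F$, and every element of $\Pic(R)$ has order dividing a power of $\deg f$.
\end{theorem}

\begin{proof}
\emph{Ordering the valuation rings.} Let $\V_0$ be the set of $V\in\V$ such that $f$ has no root in $V/\m_V$. For $t\in S\subseteq T$, consider the set of $(t,n)$-bounded $V\in\V\setminus\V_0$ with $T\cap\m_V=S$, and attach to it the element $t\prod_{s\in T\setminus S}s$. List the nonempty sets as $\V_1,\dots,\V_l$, with $|S|$ nonincreasing, and call the attached elements $t_1,\dots,t_l$. Then $\V=\V_0\cup\dots\cup\V_l$, and
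\begin{equation}\label{Eq:Order}
\text{each $V\in\V_j$ is $(t_j,n)$-bounded,}\qquad t_j\in\m_V\text{ for }V\in\V_1\cup\dots\cup\V_j.
\end{equation}
The second statement holds because a set $S'$ with $|S'|\geq|S|$ either equals $S$ or meets $T\setminus S$. Let $A_j$ be the intersection of the rings in $\V_0\cup\dots\cup\V_j$, and let $A_{-1}=F$. Thus $A_l=R$, and $A_0=F$ if $\V_0=\emptyset$.

\emph{The operators.} Let $r=\deg f$, $q=n+1$ and $N\in\{2r,3r\}$. The polynomial
\[
h(x)=x^rf\big((x^{N/r}+1)/x\big)\in R[x]
\]
is monic of degree $N$, has $h(0)=1$, and has no root in the residue field of any $V\in\V_0$. Hence
\begin{equation}\label{Eq:h}
v(h(y))=N\min\{0,v(y)\}\quad\text{if $V\in\V_0$ or $v(y)\neq0$.}
\end{equation}
If $\V_0\neq\emptyset$, then $1/f(z)\in A_0$ for every $z\in F$. For $j\geq1$ and nonzero $z\in A_{j-1}$, we claim that
\[
\gamma_j(z)=z/h(t_jz^q)\in A_j.
\]
Let $V\in\V_0\cup\dots\cup\V_j$. If $z\in V$, then $h(t_jz^q)$ is a unit of $V$ by \eqref{Eq:Order} and \eqref{Eq:h}. If $z\notin V$, then $V\in\V_j$, so $v(t_j)\leq-nv(z)$ and
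\begin{equation}\label{Eq:Negative}
v(t_jz^q)\leq v(z)<0.
\end{equation}
Then $v(h(t_jz^q))\leq v(z)$. This proves the claim, and shows that the denominator is nonzero.

\emph{The Prüfer property.} Let $\p$ be a prime of $R$. The ring $R_\p$ is integrally closed in $F$. We show by descending induction on $j$ that every nonzero $z\in A_j$ has $z\in R_\p$ or $z^{-1}\in R_\p$. This is clear for $j=l$.

Let $j\geq1$, let $z\in A_{j-1}$ be nonzero, and put $y=\gamma_j(z)$. If $y\in R_\p$, then $z$ is a root of $yh(t_jX^q)-X$, whose linear coefficient is $-1$. If $y^{-1}\in R_\p$, then $z$ is a root of $h(t_jX^q)-y^{-1}X$, whose constant term is $1$. In both cases Lemma \ref{Lem:uu} applies.

To pass from $A_0$ to $F$, we may assume $\V_0\neq\emptyset$. Put $y=1/f(z)$. If $y^{-1}\in R_\p$, then $z$ is integral over $R_\p$. If $y\in R_\p$, then $z$ is a root of $yf(X)-1$, and one of the coefficients $y$ and $yf(0)-1$ is a unit. So $R_\p$ is a valuation ring of $F$.

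\emph{The Picard group.} Two invertible fractional ideals of $R$ are equal if they have the same extension to every $V\in\V$. Write $\Pic(R)$ additively, and let $G$ be the subgroup of elements killed by a power of $N$. For $z\in F^\times$, let $[z]$ be the class of $(1,z)$. Then $[z^{-1}]=[z]$. Also $[g(z)]=(\deg g)[z]$ for monic $g\in R[x]$ with $g(z)\ne0$, because $(1,g(z))=(1,z)^{\deg g}$.

We show by descending induction that $[z]\in G$ for nonzero $z\in A_j$. For $j=l$ we have $[z]=0$. Let $j\geq1$, let $z\in A_{j-1}$ be nonzero, and put $y=t_j^Nz^{qN-1}$. We have
\[
\big(z,h(t_jz^q)\big)=(1,z)(1,y).
\]
Indeed, at any $V\in\V$, both sides have value $0$ if $v(z)\geq0$, and value $\min\{v(z),Nv(t_jz^q)\}$ if $v(z)<0$. Therefore $[\gamma_j(z)]=[z]+[y]$.

Next, $v(y)\neq0$ for $V\in\V_1\cup\dots\cup\V_j$. If $z\in V$, this follows from \eqref{Eq:Order}. If $z\notin V$, then \eqref{Eq:Negative} gives $v(y)\leq(N-1)v(z)<0$. So $1/h(y)\in A_j$ by \eqref{Eq:h}. By induction, $N[y]$ and $[\gamma_j(z)]$ lie in $G$, and hence so does $[z]$. The last step, from $A_0$ to $F$, follows from $[1/f(z)]=r[z]$.

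Finally, if $I^M=(b)$ with $M$ a power of $N$ and $a\neq0$, then $(I+aR)^M=(b,a^M)$ has class $[a^M/b]\in G$. Induction on the number of generators gives $G=\Pic(R)$. Using both $N=2r$ and $N=3r$, we see that every prime dividing the order of an element divides $r$.
\end{proof}

\begin{corollary}\label{Cor:Sufficient}
Suppose that $D$ is an intersection of valuation overrings that are all controlled by one triple $(f,T,n)$ over $D$. Then $\IntR(E,D)$ is a Prüfer domain with field of fractions $K(x)$, and every element of its Picard group has order dividing a power of $\deg f$.
\end{corollary}

\begin{proof}
Apply the theorem to the rings $V_a$ of Remark \ref{Rem:Va}. Each has the same residue field as $V$. If $V$ is $(t,n)$-bounded, so is $V_a$, since $\varphi(a)\in\m_V$ implies $\varphi^n/t\in V_a$.
\end{proof}

\subsection{When $\IntR(D)$ is a Prüfer domain}

For the converse, we find triples on small pieces of $\Spec(D)$ and glue them. For $s\in D$, let $Z(s)$ be the set of primes containing $s$. A subset of $\Spec(D)$ is \textbf{constructible} if it is a finite Boolean combination of such sets. Each $Z(s)$ is compact in the patch topology, so a cover of it by constructible sets has a finite subcover.

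If $f\in D[1/s][x]$ is monic of degree $r$, then $s^{jr}f(x/s^j)$ is monic over $D$ for large $j$. It has a root in the residue field of a prime $\p\not\ni s$ exactly when $f$ does. We call it a \textbf{rescaling} of $f$.

\begin{lemma}\label{Lem:Glue}
Let $D$ be Prüfer, and let $Y\subseteq\Spec(D)$ be covered by constructible sets $U_1,\dots,U_k$. Suppose that a triple $(f_i,T_i,n_i)$ over $D$ controls $D_\p$ for all $\p\in Y\cap U_i$. Then one triple $(f,T,n)$ over $D$ controls $D_\p$ for all $\p\in Y$, with $\deg f$ a product of powers of the $\deg f_i$.
\end{lemma}

\begin{proof}
Take $T=\bigcup T_i$ and $n=\max n_i$. Choose $s_1,\dots,s_r\in D$ such that membership of $\p$ in each $U_i$ depends only on $\sigma(\p)=\{j\mid s_j\in\p\}$. To each $\sigma\subseteq\{1,\dots,r\}$ assign a polynomial $f_\sigma=f_i$, choosing $i$ so that $U_i$ contains the primes with $\sigma(\p)=\sigma$ whenever one of them lies in $Y$. It suffices to find a monic $f$ of degree $\prod_\sigma\deg f_\sigma$ that has no root in the residue field of $\p$ whenever $f_{\sigma(\p)}$ has none.

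We use induction on $r$, the case $r=0$ being trivial. The induction hypothesis gives a polynomial $g_1$ that works for the primes containing $s_r$, and a polynomial $g_2$ that works for the others. Put
\[
f(x)=s_r^{\deg g_2}\,g_2\big(g_1(x)/s_r\big)\in D[x],
\]
where we may assume $s_r\neq0$. This is monic of degree $\deg g_1\deg g_2$. If $s_r\in\p$, then $f\equiv g_1^{\deg g_2}$ modulo $\p$. If $s_r\notin\p$, then a root of $f$ in the residue field gives a root of $g_2$.
\end{proof}

The next lemma handles the maximal ideals outside some $Z(d)$.

\begin{lemma}\label{Lem:Generic}
Let $G/H\in\IntR(D)$, where $G,H\in K[x]$ are coprime and $H$ is monic. There is a nonzero $d\in D$ such that $H\in D[1/d][x]$ and $H$ has no root modulo any maximal ideal $\m\not\ni d$.
\end{lemma}

\begin{proof}
Write $\alpha G+\beta H=1$ in $K[x]$, and choose $d$ so that all four polynomials lie in $D[1/d][x]$. If $u\in D$ and $H(u)\in\m D_\m$, then $G(u)$ is a unit of $D_\m$, contradicting $(G/H)(u)\in D$.
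\end{proof}

Inside $Z(d)$, we use Liu's idea of moving a residual root by an element of small positive value \cite[Section 2]{Liu}. The point is that one pair of polynomials serves for a whole constructible neighborhood.

\begin{lemma}\label{Lem:Local}
Let $D$ be Prüfer, let $d\in D$ be nonzero, and let $\p\in Z(d)$. Let $\varphi\in\IntR(D)$ satisfy $\varphi(a)\notin\m$ for all maximal ideals $\m\ni d$ and all $a\in\m$. Then there are a constructible set $U\ni\p$, monic $A,B\in D[x]$, a nonzero $t\in D$, and $n\geq1$ with the following property. For every maximal ideal $\m\in U$ such that $D_\m$ is not $(t,n)$-bounded:
\begin{enumerate}
\item $B$ has no root in $D/\m$, and if $\varphi(D)\cap\m=\emptyset$, then neither has $A$;
\item $v_\m(\varphi(a))=(\deg A-\deg B)v_\m(a)$ for some $a\in d^{-1}D$ with $v_\m(a)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\varphi=cG/H$, where $c\in K^\times$ and $G,H\in D_\p[x]$ have monic reductions modulo $\p$. Lift the greatest common divisor of the reductions, and the two cofactors, to monic polynomials $C,A,B\in D_\p[x]$. Then there are $\alpha,\beta\in D_\p[x]$ such that
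\begin{equation}\label{Eq:Errors}
G-AC,\qquad H-BC,\qquad \alpha A+\beta B-1
\end{equation}
have coefficients in $\p D_\p$. Form the finite list consisting of these coefficients, of $d$, and of whichever of $c,c^{-1}$ lies in $\p D_\p$, if either does. Let $t\in\p$ generate the ideal of $D_\p$ generated by this list. Choose $s\in D\setminus\p$ such that
\begin{itemize}
\item $A,B,C,\alpha,\beta$ have coefficients in $D[1/s]$,
\item every element of the list lies in $tD[1/s]$, and
\item $c$ is a unit of $D[1/s]$ if it is a unit of $D_\p$.
\end{itemize}
Put $U=Z(t)\setminus Z(s)$. Let $r\geq1$ bound the degrees of $G$, $H$ and $ABC$, and put $n=r(r+1)$.

Let $\m\in U$ be maximal with $D_\m$ not $(t,n)$-bounded, and write $v=v_\m$. There is $b\in\m$ with
\[
0<nv(b)<v(t)\leq v(d).
\]
The coefficients in \eqref{Eq:Errors} have value at least $v(t)$, and either $v(c)=0$ or $|v(c)|\geq v(t)$.

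Fix $u\in D$, and extend $v$ to an algebraic closure of $K$. Since $ABC$ has at most $r$ roots $\xi$, some $j\in\{1,\dots,r+1\}$ has $jv(b)\neq v(u-\xi)$ for all of them. Put $a=u+b^j$. Then $v(a-\xi)\leq jv(b)$ for each $\xi$, so
\[
v(A(a))+v(B(a))+v(C(a))\leq nv(b)<v(t).
\]
The three terms are nonnegative. Hence $v(G(a))=v((AC)(a))$ and $v(H(a))=v((BC)(a))$, and so
\[
v(\varphi(a))=v(c)+v(A(a))-v(B(a)),\qquad |v(A(a))-v(B(a))|<v(t).
\]
For $u=0$ we have $v(\varphi(a))=0$ by hypothesis, which forces $v(c)=0$. By \eqref{Eq:Errors}, $A$ and $B$ have no common root modulo $\m$. So $v(\varphi(a))<0$ if $u$ is a root of $B$ modulo $\m$, and $v(\varphi(a))>0$ if $u$ is a root of $A$ modulo $\m$. This proves (1).

Since $v(b)<v(d)$, there is $a\in d^{-1}D$ with $v(a)=-v(b)$. At this point the first two polynomials in \eqref{Eq:Errors} have value at least $v(t)-rv(b)>0$. The monic polynomials $AC$ and $BC$ have the nonpositive values $\deg(AC)v(a)$ and $\deg(BC)v(a)$. This proves (2). Finally, replace $A$ and $B$ by rescalings to put them in $D[x]$.
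\end{proof}

We can now prove the classification.

\begin{theorem}\label{Thm:Main}
For a domain $D$ that is not a field, the following are equivalent.
\begin{enumerate}
\item $\IntR(D)$ is Prüfer and $\IntR(D)\neq\Int(D)$.
\item $D$ is a quasi-monic Prüfer domain.
\item $D$ is Prüfer and $D=D_0\cap D_1\cap\dots\cap D_l$ for some $l\geq0$, where $D_0$ is a monic overring or $K$, and $D_1,\dots,D_l$ are singular overrings.
\item $D$ is an intersection of valuation overrings that are all controlled by one triple over $D$.
\item $\IntR(E,D)$ is Prüfer with field of fractions $K(x)$ for every $E$.
\item $\IntR(K,D)$ is Prüfer with field of fractions $K(x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Evaluation at $0$ maps $\IntR(D)$ onto $D$, so $D$ is Prüfer. Apply Lemma \ref{Lem:Generic} to an element of $\IntR(D)$ that is not a polynomial, and rescale. This gives $d\neq0$ and a triple controlling $D_\m$ for all maximal ideals $\m\notin Z(d)$.

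The ideal $(x,d)$ is invertible, so $x\varphi+d\psi=1$ for some $\varphi,\psi\in(x,d)^{-1}$. Put $\theta(x)=d\psi(dx)$. For $a\in d^{-1}D$, evaluating $d\psi$, $x\psi$ and $d\varphi$ at $da$ gives
\[
\theta(a)\in D,\qquad a\theta(a)\in D,\qquad 1-\theta(a)\in aD.
\]
So Lemma \ref{Lem:Local} applies to $\theta$ at each $\p\in Z(d)$. If $D_\m$ is $(t,n)$-bounded for every maximal $\m\in U$, then $(x,\{t\},n)$ controls these rings. Otherwise we use part (2) of the lemma. Since $v_\m(a)<0$ implies $v_\m(\theta(a))>0$, it gives $\deg B>\deg A$. Thus $B$ is nonconstant, and by part (1), $(B,\{t\},n)$ controls $D_\m$ for every maximal $\m\in U$. Finitely many of the sets $U$ cover $Z(d)$, and Lemma \ref{Lem:Glue} gives (2).

$(2)\Rightarrow(3)$. Let $D_0$ be the intersection of the $D_\m$ such that $f$ has no root in $D/\m$. It is monic or equal to $K$. For $t\in T$, intersect the $D_\m$ that are $(t,n)$-bounded, if there are any. Each of them is the localization of this intersection at a maximal ideal, so the intersection is singular.

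$(3)\Rightarrow(4)$. Take the localizations of $D_0$ at its maximal ideals if $D_0\neq K$, together with the valuation rings that exhibit each $D_i$ as singular. Their intersection is $D$. Since $D$ is Prüfer, they are the rings $D_\p$ for $\p$ in some $Y\subseteq\Spec(D)$.

Let $t\in D_i$ be the element in the definition of singular. The ideal $(1,t)^{-1}$ of $D$ has finitely many nonzero generators $s$, and in any valuation ring containing $D_i$, one of them is a unit. Let $T\subseteq D$ consist of all the products $st$, for all $i\geq1$. For large $n$, the triple $(x,T,n)$ controls each chosen ring that comes from some $D_i$ with $i\geq1$. If $D_0=K$, we are done.

Otherwise let $f\in D_0[x]$ be monic, nonconstant and unit-valued on $D_0$. Let $s_1,\dots,s_k\in D\setminus\{0\}$ generate the inverse of the fractional ideal generated by the coefficients of $f$. Then $f\in D[1/s_j][x]$; let $f_j$ be a rescaling. The triple $(f_j,T,n)$ controls $D_\p$ for $\p\in Y\setminus Z(s_j)$. If $\p\in Y$ contains every $s_j$, then $D_\p\not\supseteq D_0$, so $(x,T,n)$ controls $D_\p$. Now apply Lemma \ref{Lem:Glue}.

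$(4)\Rightarrow(5)$ is Corollary \ref{Cor:Sufficient}, and $(5)\Rightarrow(6)$ is trivial.

$(6)\Rightarrow(1)$. The ring $\IntR(D)$ is an overring of $\IntR(K,D)$, so it is Prüfer. The ring $\IntR(K,D)$ contains a nonconstant function. This function is not a polynomial, because a nonconstant polynomial does not map $K$ into any proper valuation overring of $D$.
\end{proof}

Since $\IntR(D)$ is an overring of $\Int(D)$, the remaining case is Loper's.

\begin{corollary}\label{Cor:Main}
The ring $\IntR(D)$ is Prüfer if and only if $\Int(D)$ is Prüfer or $D$ is a quasi-monic Prüfer domain. If $D$ has nonzero Jacobson radical, then $\IntR(D)$ is Prüfer if and only if $D$ is a quasi-monic Prüfer domain.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{Thm:Main}. For the second, note that $1/(1+dx)\in\IntR(D)\setminus\Int(D)$ if $d\neq0$ lies in the Jacobson radical.
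\end{proof}

The implication $(3)\Rightarrow(5)$, with the torsion statement of Corollary \ref{Cor:Sufficient}, removes all the auxiliary hypotheses from the theorem of \cite[Section 3.1]{Liu}. For finitely many valuation rings, that section proves the ``if'' part of the next result when the rings are pairwise independent.

\begin{corollary}
Let $D=V_1\cap\dots\cap V_r$, where the $V_i\neq K$ are pairwise incomparable valuation rings of $K$. Then $\IntR(D)$ is Prüfer if and only if each $V_i$ has a principal maximal ideal or a residue field that is not algebraically closed.
\end{corollary}

\begin{proof}
The domain $D$ is semilocal and Prüfer, and its localizations at maximal ideals are the $V_i$. The condition on $V_i$ says that some triple over $D$ controls it. The maximal ideals are separated by constructible sets, so Lemma \ref{Lem:Glue} and Corollary \ref{Cor:Main} apply.
\end{proof}

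Two examples show that condition (3) cannot be simplified. The first shows that two monic overrings are too many.

\begin{example}
Let $L=\mathbb{F}_p(a,b)$ with $a,b$ indeterminates, and let $D=L[t]$. Each residue field of $D$ is a simple algebraic extension of $L$, so it has only finitely many intermediate fields. It therefore cannot contain $L(a^{1/p},b^{1/p})$. Hence at each maximal ideal, $x^p-a$ or $x^p-b$ has no root, and $D$ is the intersection of two monic overrings.

However, a nonconstant polynomial over $D$ takes values of arbitrarily large degree in $t$, so it is not unit-valued. This implies $\IntR(D)=\Int(D)$ \cite[Proposition 1]{GM}. The residue fields are infinite, so this ring is $D[x]$ \cite[p.~10]{CC}, which is not Prüfer.
\end{example}

The second shows that any number of singular overrings may be needed.

\begin{example}
Let $K=\C(t_1,\dots,t_l)$. For $1\leq j\leq l$ and $c\in\C^{l-j}$, embed $\C(t_j,\dots,t_l)$ in $\C((t_j))$ by sending $t_{j+1},\dots,t_l$ to power series with constant terms given by $c$ that are algebraically independent over $\C(t_j)$. Let $V_{j,c}$ be the valuation ring of $K$ obtained by composing the places $t_1\mapsto0,\dots,t_{j-1}\mapsto0$, in this order, with the resulting discrete valuation. It contains $\C[t_1,\dots,t_l]$, has residue field $\C$, and is $(t_j,1)$-bounded. Let $D=\bigcap_{j,c}V_{j,c}$. The triple $(x,\{t_1,\dots,t_l\},1)$ shows that $D$ and $\IntR(D)$ are Bézout. Each $V_{j,c}$ is the localization of $D$ at a maximal ideal, since $\C\subseteq D$.

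Suppose that $D=D_0\cap\dots\cap D_k$ as in (3). Every maximal ideal of $D$ survives in some $D_i$. Otherwise some proper finitely generated ideal $I\neq0$ would have $ID_i=D_i$ for all $i$, giving $I^{-1}\subseteq D$. So each $V=V_{j,c}$ is the localization of some $D_i$ at a maximal ideal, and $i\neq0$ because $\C$ is algebraically closed. Let $\tau_i$ and $n$ exhibit $D_i$ as singular. Then $\tau_i$ lies in the Jacobson radical of $D_i$, and $z^n/(\tau_i+z^{2n})\in D_i$ for all $z\in D_i$, as one checks on the defining valuation rings (this function is used in \cite{LiuGPVD}). It follows that $V$ is $(\tau_i,2n)$-bounded.

For each $j$, a single index $i(j)\geq1$ occurs in this way for a Zariski dense set of $c$. Then $\tau_{i(j)}$ has finite nonzero image under the places $t_1\mapsto0,\dots,t_{j-1}\mapsto0$. So for $j'<j$, it is a unit of $V_{j',c}$ for all $c$ outside a proper Zariski closed set. Hence $i(j')\neq i(j)$, and $k\geq l$.
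\end{example}

\subsection{When $\IntR(D)$ is a Bézout domain}

The integer $e(D)$ determines which primes occur in the Picard group.

\begin{theorem}\label{Thm:Pic}
Let $D$ be a quasi-monic Prüfer domain. Every element of $\Pic(\IntR(E,D))$ has order dividing a power of $e(D)$. Conversely, suppose that $E=K$, or that $E=D$ and $D$ has nonzero Jacobson radical. Then this group has an element of order $p$ for every prime $p$ dividing $e(D)$.
\end{theorem}

\begin{proof}
The first statement follows by applying Corollary \ref{Cor:Sufficient} to every controlling triple. For the second, suppose that there is no element of order $p$. We construct a controlling triple with $p\nmid\deg f$.

If $E=K$, then $(1,x)^M=(\rho)$ for some $M\geq1$ prime to $p$. Thus
\begin{equation}\label{Eq:rho}
v_\m(\rho(a))=M\min\{0,v_\m(a)\}
\end{equation}
for all maximal ideals $\m$ and all $a\in K$. Write $\rho=cG/H$ with $G,H$ monic and coprime. Comparing two sufficiently negative values of $v_\m(a)$ gives $\deg G-\deg H=M$, so one of $G,H$ has degree prime to $p$. Both $\rho$ and $1/\rho$ lie in $\IntR(D)$. Lemma \ref{Lem:Generic} therefore gives $d\neq0$ and a triple, of degree prime to $p$, that controls $D_\m$ for all maximal $\m\notin Z(d)$.

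If $E=D$, take $d\neq0$ in the Jacobson radical, so that no maximal ideal lies outside $Z(d)$. Write $(x,d)^M=(\sigma)$ with $p\nmid M$. Then $\rho(x)=\sigma(dx)/d^M$ satisfies \eqref{Eq:rho} for $a\in d^{-1}D$.

In both cases, apply Lemma \ref{Lem:Local} to $\rho$ at each $\p\in Z(d)$. Either $(x,\{t\},n)$ controls $D_\m$ for all maximal $\m\in U$, or $\deg A-\deg B=M$. In the latter case one of $A,B$ has degree prime to $p$, and by part (1) of the lemma it forms a triple with $\{t\}$ and $n$ that controls these rings. Compactness and Lemma \ref{Lem:Glue} finish the proof.
\end{proof}

Combining this with Theorem \ref{Thm:Main} gives the following extension of Liu's Bézout criterion for valuation domains.

\begin{corollary}
The ring $\IntR(K,D)$ is Bézout with field of fractions $K(x)$ if and only if $D$ is a quasi-monic Prüfer domain with $e(D)=1$. In that case every $\IntR(E,D)$ is Bézout. If $D$ has nonzero Jacobson radical, then the same condition is necessary and sufficient for $\IntR(D)$ to be Bézout.
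\end{corollary}

The hypothesis on the Jacobson radical cannot be dropped.

\begin{example}
Let $D=\bigcap_{n\geq1}\R[t]_{(t-n)}$, and let $v_n$ be the $(t-n)$-adic valuation. The polynomial $x^2+1$ shows that $D$ is monic. The polynomial in any controlling triple has no root in $D/(t-n)=\R$ for large $n$, so $e(D)=2$. We show that $R=\IntR(D)$ is nevertheless Bézout.

Let $I$ be a nonzero finitely generated ideal. Since $R\otimes_DK$ is an overring of $K[x]$, it is a principal ideal domain. After multiplying $I$ by an element of $K(x)^\times$, we may thus assume that it contains a nonzero $d\in D$. Choose $N>1$, not an integer, such that $v_n(d)=0$ for $n>N$. Put $\pi=\prod_{n<N}(t-n)$ and $D'=\bigcap_{n<N}\R[t]_{(t-n)}$. The domain $D'$ is singular, so $I\IntR(D,D')$ has a generator $z$. Then $y=z/(1+z^2)$ lies in $R$, and
\[
v_n(y(a))=v_n(I(a))\leq v_n(d)\qquad(n<N,\ a\in D).
\]
By Hensel's lemma and the Chinese remainder theorem, there is $\alpha\in\R[t]$ with $v_n(\alpha^2+t-N)>v_n(d)+1$ for all $n<N$. Put
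\[
\rho=\frac{(\alpha+\pi y)^2+t-N}{\pi}=\frac{\alpha^2+t-N}{\pi}+y(2\alpha+\pi y).
\]
For $n<N$, the second expression gives $v_n(\rho(a))=v_n(I(a))$. For $n>N$, the numerator of the first has positive residue, so $v_n(\rho(a))=0=v_n(I(a))$. As $I$ is invertible, $I=\rho R$.
\end{example}

\end{document}
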